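\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\def\kk{\Bbbk}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\tle{\trianglelefteq}
\def\Fl{\operatorname{Fl}}
\def\GL{\operatorname{GL}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Canonical traces of Schubert varieties]{Canonical traces and divisorial ideals of Schubert varieties in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
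\begin{abstract}
We determine the trace ideal of the canonical module for every Schubert variety of type $A$, in every characteristic. More generally, we show that all divisorial ideals of such a variety are generated by determinants attached to configurations of subspaces. For a matrix with rank conditions in nondegenerate block position, the canonical trace is the content ideal of a single coefficient of a characteristic polynomial. We also prove a base change formula over Cohen--Macaulay rings.
\end{abstract}
\maketitle

\section{Introduction}

Base rings in this paper are commutative and Noetherian, and $\kk$ is an algebraically closed field of any characteristic. The notation of the theorems below is fixed in Conventions \ref{conv schubert}, \ref{conv config} and \ref{conv blocks}.

The canonical trace $\tr(\omega_R)$ of a Cohen--Macaulay ring $R$ is the sum of the images of all homomorphisms $\omega_R\to R$. It gives the non-Gorenstein locus a natural scheme structure; see \cite{HHS}. For Schubert varieties of type $A$, the underlying set is now understood. Woo and Yong \cite{WY} decided when it is empty and conjectured its components, Perrin \cite{Per} proved their conjecture for Grassmannians, and Dou \cite{Dou} recently proved it in general. Much less is known about the ideal. Ficarra, Herzog, Stamate and Trivedi \cite{FHST} computed it for generic determinantal rings. Building on work of Miyazaki \cite{Miy}, Kimura \cite{Kim} computed it for Schubert cycles and for determinantal rings cogenerated by a minor. These rings all come from Grassmannians, and Kimura's proof uses their straightening law.

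We compute the ideal for all Schubert varieties in the flag variety. Let $w\in S_n$, and let $R_w$ be the coordinate ring of the inverse image in $\GL_n$ of the corresponding Schubert variety. Gaussian elimination writes its generic matrix as $LtP_wU$, with pivots $t_1,\dots,t_n$. A \emph{configuration} $K$ is a family of subspaces $K_1,\dots,K_n$ of a vector space such that $K_k\subseteq K_l$ for each inversion $(k,l)$ of $w$. It gives a block matrix in the entries of $L$, whose maximal minors generate a fractional ideal $P(K)$. For an edge $e=(k,l)$ of the Hasse diagram of $w$, put $c_e(K)=\dim (K_k+K_l)/K_l$ and $\delta\lambda_e=\lambda_k-\lambda_l$.

\begin{thm}\label{intro trace} {\rm [Theorem \ref{trace}]}
For every $w\in S_n$, one has
$$\tr(\omega_{R_w})=\sum t^\lambda P(K)P(K'),$$
where the sum is over the $\lambda\in\Z^n$ and the configurations $K,K'$ such that
\begin{equation}\label{cycle ineq}
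\sum_{e\in C^+}\delta\lambda_e\ \ge\ |C^+|-|C^-|+\sum_{e\in C^+}c_e(K)+\sum_{e\in C^-}c_e(K')
\end{equation}
for every cycle $C$ of the Hasse diagram, with ascending edges $C^+$ and descending edges $C^-$. Configurations in spaces of dimension at most $4n^7$ suffice.
\end{thm}

\noindent
For $\lambda=0$ and $K=K'=0$, condition (\ref{cycle ineq}) says that all cycles are balanced, which is the Gorenstein criterion of \cite{WY}. The terms with $K=K'=0$ are monomials of the kind known from Hibi rings \cite{HMP}.

The main difficulty is to find generators of the anticanonical module. We do this for all rank one reflexive modules at once. Each of them is isomorphic to the module $I(a)$ of functions having order at least $a_e$ along each Schubert divisor $D_e$, for some integers $a_e$.

\begin{thm}\label{intro divisorial} {\rm [Theorem \ref{divisorial}]}
For every $w\in S_n$ and every $a$, the module $I(a)$ is the sum of the fractional ideals $t^\lambda P(K)$ such that $\delta\lambda_e-c_e(K)\ge a_e$ for all edges $e$.
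\end{thm}

The blocks and gaps of a Schubert cycle form a table with two rows. A general Schubert variety is described by a table $y$ of nonnegative integers with any number of rows. When $y$ has no zero entry, the canonical trace has a closed form in the entries of the generic matrix. Below, $Z$ is a block diagonal matrix made of the submatrices whose ranks are bounded, $T$ is a generic matrix, and $H$ is a generic nilpotent matrix of a shape read off from $y$.

\begin{thm}\label{intro closed} {\rm [Theorem \ref{closed}]}
Let $y$ be a table of positive integers. The canonical trace of the determinantal ring $R(y)$ is generated by the coefficients, with respect to the variables in $H$ and $T$, of the sum of the principal minors of $H+TZ$ of size $\operatorname{rank}Z$.
\end{thm}

Kimura \cite{Kim} also described the canonical trace of his rings over a reduced Cohen--Macaulay base, in the case where it is a radical ideal. For Schubert varieties, neither hypothesis is needed.

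\begin{thm}\label{intro base} {\rm [Theorem \ref{base change}]}
Let $A$ be a Cohen--Macaulay ring with a canonical module. The canonical trace of $R_w^\Z\otimes_\Z A$ is the product of the extensions of $\tr(\omega_{R_w^\Z})$ and $\tr(\omega_A)$.
\end{thm}

We do not obtain a combinatorial criterion for these traces to be radical, as \cite{Miy,Kim} do in the Grassmannian case, and we do not treat other Lie types.

Theorem \ref{intro divisorial} is modelled on the first fundamental theorem for semi-invariants of quivers \cite{DW,SV}, but its proof is different. Using the commuting actions of skew Howe duality \cite{How}, we turn bounds on poles into rank conditions on pairs of subspaces. We then use Frobenius splittings of products of Grassmannians, a method due to Magyar and van der Kallen \cite{Mag}. A standard splitting only controls conditions on consecutive factors. The new step is to change the splitting while the conditions are being imposed, by walking through the linear extensions of a poset.

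Section 2 recalls the divisors of a Schubert variety and computes orders of vanishing along them. Section 3 contains the Frobenius splitting argument. Theorems \ref{intro trace}, \ref{intro divisorial} and \ref{intro base} are proved in Section 4. Section 5 proves Theorem \ref{intro closed} and ends with examples.

\section{Basic facts on Schubert divisors}

We begin with the rings to be studied and their divisorial ideals.

\begin{conv}\label{conv schubert}
Let $G=\GL_n(\kk)$. Let $B_+$ and $B_-$ be the groups of upper and lower triangular matrices, with unipotent radicals $U_+$ and $U_-$. For $k\ne l$, let $u_{lk}(s)$ be the elementary matrix with entry $s$ in position $(l,k)$. Fix $w\in S_n$.

(1) The permutation matrix $P_w$ has its ones in the positions $(k,w(k))$. Let $X$ be an $n\times n$ matrix of indeterminates. The ideal $I_w$ is generated by the minors expressing that each northwest submatrix of $X$ has rank at most that of the same submatrix of $P_w$. We put
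$$R_w^\Z=\Z[X,(\det X)^{-1}]/I_w,\qquad R_w=R_w^\Z\otimes_\Z\kk .$$

(2) Write $k\prec l$ if $k<l$ and $w(k)<w(l)$. An \emph{edge} is a covering pair $(k,l)$ of this order. The set $\E$ of edges forms the \emph{Hasse diagram} of $w$. An \emph{inversion} is a pair $(k,l)$ with $k<l$ and $w(k)>w(l)$; thus the inversions are the incomparable pairs. For $\lambda\in\Z^n$ and $e=(k,l)\in\E$, put $\delta\lambda_e=\lambda_k-\lambda_l$. Inequalities in $\Z^\E$ are taken componentwise.

(3) A \emph{cycle} $C$ is a closed walk without repeated vertices in the undirected Hasse diagram. Traversing one edge forth and back counts as a cycle. The sets of edges traversed upwards and downwards are denoted by $C^+$ and $C^-$.
\end{conv}

\begin{rem}\label{facts}
(1) The ring $R_w$ is a normal Cohen--Macaulay domain, and $\Spec R_w$ is the closure of $O_w=B_-P_wB_+$ in $G$; see \cite[Section 3]{Ful} and \cite[Chapter 3]{BK}. Its quotient by $B_+$ is the Schubert variety. The canonical trace is compatible with smooth morphisms. Hence the rings $R_w$ also govern Schubert varieties in partial flag varieties. They govern the rings $\kk[X]/I_w$ as well, since $R_{w\times 1_n}$ is smooth and faithfully flat over $\kk[X]/I_w$.

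(2) The components of the complement of $O_w$ are the prime divisors $D_e=\Spec R_{w'}$, where $e=(k,l)\in\E$ and $w'$ is obtained from $w$ by exchanging $w(k)$ and $w(l)$. Let $v_e$ be the valuation of $D_e$. For $a\in\Z^\E$, put
$$I(a)=\{\varphi\in\kk[O_w]\mid v_e(\varphi)\ge a_e\text{ for all }e\in\E\}.$$
The variety $O_w$ is the product of a torus and an affine space. So every rank one reflexive $R_w$-module is isomorphic to some $I(a)$. The dual of $I(a)$ is $I(-a)$, and its trace ideal is $I(a)I(-a)$.

(3) The canonical sheaf of a Schubert variety is the ideal sheaf of its boundary, twisted by a homogeneous line bundle \cite[Theorem 4.2]{Ram}. Therefore $\omega_{R_w}\cong I(\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.
\end{rem}

Each element of $O_w$ can be written as $LtP_wU$ with $L\in U_-$, $U\in U_+$ and $t=\operatorname{diag}(t_1,\dots,t_n)$. Here $t$ is unique, and $L$ is unique up to right multiplication by the group generated by the $u_{lk}(s)$ for the inversions $(k,l)$. So the eigenfunctions of $B_+$ in $\kk[O_w]$ are the functions $t^\lambda f(L)$, where $\lambda\in\Z^n$ and $f\in\kk[U_-]$ is invariant under this group.

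\begin{lem}\label{order}
For a nonzero eigenfunction $t^\lambda f(L)$ and an edge $e=(k,l)$, one has
$$v_e(t^\lambda f(L))=\delta\lambda_e-\deg_s f(Lu_{lk}(s)).$$
\end{lem}

\begin{proof}
Let $w'$ be as in Remark \ref{facts}(2), and let $P(\varepsilon)$ be $P_{w'}$ with an additional entry $\varepsilon$ in position $(k,w(k))$. In rows $k,l$ and columns $w(k),w(l)$, it reads
$$\begin{pmatrix}\varepsilon&1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\ \varepsilon^{-1}&1\end{pmatrix}\begin{pmatrix}\varepsilon&0\\0&-\varepsilon^{-1}\end{pmatrix}\begin{pmatrix}1&\varepsilon^{-1}\\0&1\end{pmatrix}.$$
The morphism $(L,t,\varepsilon,U)\mapsto LtP(\varepsilon)U$ dominates $\Spec R_w$, and its restriction to $\varepsilon=0$ dominates $D_e$. Thus the order in $\varepsilon$ is a positive integer multiple of $v_e$. Since the $k$-th pivot has order one, it equals $v_e$. The given function pulls back to $\pm t^\lambda\varepsilon^{\lambda_k-\lambda_l}f(Lu_{lk}(t_lt_k^{-1}\varepsilon^{-1}))$, which proves the formula.
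\end{proof}

\section{Configurations of subspaces}

By Lemma \ref{order}, we need to understand vectors on which certain root subgroups act with bounded degree. We show that, in an exterior algebra, they are sums of decomposable vectors with the same property.

\begin{conv}\label{conv config}
Let $V$ be a $\kk$-vector space of finite dimension $d$.

(1) The group $G$ acts on $\bigwedge(\kk^n\otimes V)$. The weight space of weight $\mu$ is $\Lambda^\mu=\bigwedge^{\mu_1}V\otimes\dots\otimes\bigwedge^{\mu_n}V$. A point $K=(K_1,\dots,K_n)$ of $Y=\prod_k\Gr(\mu_k,V)$ determines, up to a scalar, the Pl\"ucker vector $v_K\in\Lambda^\mu$ of the subspace $\bigoplus_k\mathbf e_k\otimes K_k$. This embeds $Y$ in $\mathbb P(\Lambda^\mu)$, and $H^0(Y,\cO(1))$ is the dual of $\Lambda^\mu$. For $Z\subseteq Y$, let $\langle Z\rangle$ be the span of the $v_K$ with $K\in Z$.

(2) Put $c_{kl}(K)=\dim(K_k+K_l)/K_l$. This is the degree of $u_{lk}(s)v_K$ in $s$. For $b\in\Z$, set
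$$Y_{kl}(b)=\{K\in Y\mid c_{kl}(K)\le b\},\qquad N_{kl}(b)=\{v\in\Lambda^\mu\mid\deg_s u_{lk}(s)v\le b\}.$$

(3) We call $K$ a \emph{configuration} in $V$ if $K_k\subseteq K_l$ for all inversions $(k,l)$, and we write $c(K)=(c_e(K))_{e\in\E}$. Let $\iota_k$ be a $d\times\mu_k$ matrix whose columns are a basis of $K_k$, and let $L_K$ be the block matrix $(L_{ik}\iota_k)_{i,k}$. Its maximal minors are the coordinates of $Lv_K$, so they are regular functions on $O_w$. We denote by $P(K)$ the $R_w$-module which they generate. Note that $P(K\oplus K')=P(K)P(K')$ and $c(K\oplus K')=c(K)+c(K')$.
\end{conv}

\begin{lem}\label{two factors}
One has $\langle Y_{kl}(b)\rangle=N_{kl}(b)$.
\end{lem}

\begin{proof}
We may omit all factors except the $k$-th and the $l$-th, and assume $0\le b<\mu_k$. Put $r=\mu_k-b$. Then $Y_{kl}(b)$ is defined by $\dim(K_k\cap K_l)\ge r$.

Suppose $r>\mu_l$, so that $Y_{kl}(b)$ is empty. We have $u_{kl}(-1/s)u_{lk}(s)=\nu\, u_{kl}(1/s)$, where $\nu$ is a monomial matrix exchanging $k$ and $l$. Applying this to $0\ne v\in\Lambda^\mu$ and comparing weights gives $\deg_su_{lk}(s)v\ge\mu_k-\mu_l>b$. Hence $N_{kl}(b)=0$.

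Suppose $r\le\mu_l$. Transposing the coefficients of $u_{lk}(s)$, we see that the annihilator of $N_{kl}(b)$ is the sum of the images of the maps
$$\textstyle\bigwedge^{i}V^*\otimes\bigwedge^{\mu_k+\mu_l-i}V^*\to\bigwedge^{\mu_k}V^*\otimes\bigwedge^{\mu_l}V^*\qquad(0\le i<r)$$
given by comultiplication followed by multiplication. The annihilator of $\langle Y_{kl}(b)\rangle$ is the kernel of evaluation on two generic wedge products with $r$ common factors. This evaluation is the Schur map of the skew shape with two rows of lengths $\mu_k,\mu_l$ overlapping in $r$ columns. By \cite[Theorem II.2.16]{ABW}, its kernel is the above sum of images.
\end{proof}

We recall three properties of a Frobenius splitting \cite[Proposition 1.2.1, Theorem 1.2.8 and Lemma 1.1.8]{BK}. Compatibly split subschemes are reduced, and are closed under unions and scheme-theoretic intersections. On a projective variety, their ideal sheaves have no $H^1$ after an ample twist. Finally, a splitting descends along a proper morphism $f$ with $f_*\cO=\cO$, compatibly with the images of compatibly split subvarieties.

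\begin{lem}\label{splittings}
Let $\kk$ have characteristic $p>0$. For the total orders $\pi$ of $\{1,\dots,n\}$, there are Frobenius splittings $\phi_\pi$ of $Y$ with the following properties, whenever $k$ and $l$ are adjacent in $\pi$.
\begin{enumerate}[\rm(1)]
\item Each $Y_{kl}(b)$ is compatible with $\phi_\pi$.
\item Let $\pi'$ be obtained from $\pi$ by exchanging $k$ and $l$. If a closed subset of $Y_{kl}(0)$ is compatible with $\phi_\pi$, then it is compatible with $\phi_{\pi'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Fl$ be the variety of complete flags in $V$, and put
$$\sigma(F,F')=\prod_{i=1}^{d-1}\det(F_i\oplus F'_{d-i}\to V).$$
This is symmetric in $F$ and $F'$ up to sign. Fix opposite flags $F^0$ and $F^\infty$. For $\pi=(k_1,\dots,k_n)$, the product
$$\sigma_\pi=\sigma(F^0,F^{k_1})\,\sigma(F^{k_1},F^{k_2})\cdots\sigma(F^{k_{n-1}},F^{k_n})\,\sigma(F^{k_n},F^\infty)$$
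is an anticanonical section on $\Fl^n$. A scalar multiple of $\sigma_\pi^{p-1}$ defines a splitting $\psi_\pi$. It is compatible with the inverse image of every closed $\GL(V)$-stable subset of $\Fl^2$ under the projection to two factors adjacent in $\pi$. Indeed, $\psi_\pi$ descends from the standard splitting of the Bott--Samelson variety of $n$ concatenated reduced words for the longest element, and these inverse images are unions of images of subword varieties; see \cite[Theorems 2.2.3 and 2.3.10]{BK}. Let $\phi_\pi$ be the descent of $\psi_\pi$ along $\Fl^n\to Y$, $(F^k)_k\mapsto(F^k_{\mu_k})_k$. Then (1) holds.

For (2), let $\Delta\subseteq\Fl^n$ be defined by $F^k=F^l$. It is compatible with $\psi_\pi$. In the ratio $\sigma_{\pi'}/\sigma_\pi$, the factor $\sigma(F^k,F^l)$ cancels. The remaining numerator and denominator have the same nonzero restriction to $\Delta$. So $\eta=(\sigma_{\pi'}/\sigma_\pi)^{p-1}$ is regular at the generic point of $\Delta$, with value $1$ there. For a constant $c$, we have $\psi_{\pi'}(g)=c\,\psi_\pi(\eta g)$ for all local functions $g$. It follows that $\psi_{\pi'}(g)-c\,\psi_\pi(g)$ vanishes on $\Delta$, and $g=1$ gives $c=1$. The image of $\Delta$ in $Y$ contains $Y_{kl}(0)$. Hence $\phi_\pi-\phi_{\pi'}$ takes its values in the ideal sheaf of $Y_{kl}(0)$, and (2) follows.
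\end{proof}

The next proposition is the key to all our results.

\begin{prop}\label{key}
Let $b\in\Z^\E$, and put $b_{kl}=0$ for each inversion $(k,l)$. Let $N(\mu,b)$ be the intersection of the $N_{kl}(b_{kl})$ over all edges and inversions. Then $N(\mu,b)$ is spanned by the vectors $v_K$ of the configurations $K\in Y$ with $c(K)\le b$.
\end{prop}

\begin{proof}
First let $\kk$ have positive characteristic. If $Z,Z'\subseteq Y$ are compatible with one splitting, then
\begin{equation}\label{spans}
\langle Z\cap Z'\rangle=\langle Z\rangle\cap\langle Z'\rangle .
\end{equation}
Indeed, the sequence $0\to\mathcal I_{Z\cup Z'}\to\mathcal I_Z\oplus\mathcal I_{Z'}\to\mathcal I_{Z\cap Z'}\to0$ of radical ideal sheaves is exact, and $H^1(Y,\mathcal I_{Z\cup Z'}(1))=0$. So a linear form vanishing on $Z\cap Z'$ is the sum of one vanishing on $Z$ and one vanishing on $Z'$.

The pairs which are adjacent in some linear extension of $\prec$ are exactly the edges and the inversions. Any two linear extensions are joined by exchanges of adjacent incomparable elements. Choose a sequence $\pi_0,\dots,\pi_r$ containing all linear extensions, with repetitions allowed, in which consecutive terms differ by one such exchange. Let $Z_i$ and $N_i$ be the intersections of the $Y_{kl}(b_{kl})$ and of the $N_{kl}(b_{kl})$, respectively, over the pairs $k<l$ adjacent in at least one of $\pi_0,\dots,\pi_i$.

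We claim that $Z_i$ is compatible with $\phi_{\pi_i}$ and that $\langle Z_i\rangle=N_i$. For $i=0$, this follows from Lemmas \ref{two factors} and \ref{splittings}(1) and from (\ref{spans}). Assume the claim for $i$. The pair $(k,l)$ exchanged in passing to $\pi_{i+1}$ is an inversion and is adjacent in $\pi_i$, so $Z_i\subseteq Y_{kl}(0)$. By Lemma \ref{splittings}(2), $Z_i$ is compatible with $\phi_{\pi_{i+1}}$. The conditions added to form $Z_{i+1}$ are also compatible with $\phi_{\pi_{i+1}}$. Thus Lemma \ref{two factors} and (\ref{spans}) give the claim for $i+1$. The case $i=r$ is the proposition.

In characteristic zero, we may take $\kk=\overline\Q$. The rank conditions defining $Z_r$ are defined over $\Z$, and $N(\mu,b)$ is the kernel of an integer matrix. Let $N_\Z$ be the integral kernel. The annihilator of $\langle Z_r\rangle$ is spanned by integral linear forms $\xi$. By the Nullstellensatz, such a form vanishes on $Z_r(\overline\F_p)$ for almost all $p$. By the case already proved, $\xi(N_\Z)\subseteq p\Z$ for these $p$, so $\xi(N_\Z)=0$. This gives $N(\mu,b)\subseteq\langle Z_r\rangle$, and the other inclusion is clear.
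\end{proof}

The following standard fact lets us apply the proposition to arbitrary representations. We call a $G$-module \emph{exterior} if its twist by some power of $\det$ embeds in a finite direct sum of copies of some $\bigwedge(\kk^n\otimes V)$.

\begin{lem}\label{embedding}
Every finite-dimensional rational $B_-$-module embeds in the tensor product of an exterior $G$-module and a character of $B_-$. Every finite-dimensional rational $G$-module is exterior.
\end{lem}

\begin{proof}
Exterior modules are closed under finite direct sums and tensor products. Put $\varrho=(n-1,\dots,1,0)$ and $S(m)=\operatorname{Ind}_{B_-}^G(m\varrho)$. We use only those $m$ for which $S(m)$ is simple. These include all $m\ge0$ in characteristic zero, and all $m=p^r-1$ in characteristic $p$ \cite[II.3.18]{Jan}. Then $S(m)$ is a simple Weyl module. It maps nontrivially to a tensor product of exterior powers of $\kk^n$, and hence is exterior.

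Let $M$ be a finite-dimensional $B_-$-module. It embeds in a finite direct sum of twists of the coordinate ring of the open $B_-$-orbit of the flag variety. That ring is an increasing union of twists of the $S(m)$. So $M$ embeds in a finite direct sum of modules $S(m)\otimes\chi$, with $\chi$ a character. For large $m'$, each $\chi-m'\varrho$ is antidominant, hence is the weight of a $B_-$-stable line in an exterior module. Thus $M$ embeds in $M'\otimes m'\varrho$ with $M'$ exterior. If $M$ is a $G$-module, Frobenius reciprocity lifts this embedding to a $G$-embedding of $M$ in $M'\otimes S(m')$.
\end{proof}

We shall also use families of subspaces indexed by all cells of a rectangle.

\begin{conv}\label{conv grid}
Order the cells of a rectangular array by $(i,j)\tle(i',j')$ if $i\le i'$ and $j\ge j'$. A \emph{grid} $M$ in $V$ is an increasing family of subspaces $M_\gamma$ indexed by the cells.

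(1) Grids with given dimensions form a tower of Grassmann bundles over $\Z$. One chooses $M_{ij}$ between $M_{i,j+1}$ and $M_{i+1,j}$, taking the rows from the bottom and each row from the right.

(2) A grid is a representation of a product of two chains, whose incidence algebra has global dimension at most two. The indecomposable projective at $\gamma$ is a line on each $\gamma'$ with $\gamma\tle\gamma'$. A grid embeds in the constant representation $V$, which is projective, so it has a projective resolution
\begin{equation}\label{resolution}
0\to P^1\to P^0\to M\to0 .
\end{equation}
Put $\mu_\gamma=\dim M_\gamma$, and $\mu=0$ outside the array. The multiplicity of the projective at $(i,j)$ in $P^0$, minus that in $P^1$, is
$$\partial\mu(i,j)=\mu_{ij}-\mu_{i-1,j}-\mu_{i,j+1}+\mu_{i-1,j+1}.$$

(3) In the $n\times n$ array, put $\gamma_k=(k,w(k))$, and $\gamma_e=(l,w(k))$ for an edge $e=(k,l)$. A grid restricts to the configuration $K_k=M_{\gamma_k}$, and
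\begin{equation}\label{corner}
c_e(K)\le\dim M_{\gamma_e}-\dim K_l .
\end{equation}
Since $e$ is a covering pair, $\gamma_j\tle\gamma_e$ implies $\gamma_j\tle\gamma_k$ or $\gamma_j\tle\gamma_l$, and hence $K_j\subseteq K_k+K_l$. So every configuration extends to a grid with equality in (\ref{corner}) for all $e$, namely $M_\gamma=\sum_{\gamma_j\tle\gamma}K_j$.
\end{conv}

\section{Schubert varieties}

We now determine the divisorial ideals of $R_w$, and then its canonical trace.

\begin{thm}\label{divisorial}
For every $a\in\Z^\E$, one has $I(a)=\sum t^\lambda P(K)$, where the sum is over the $\lambda\in\Z^n$ and the configurations $K$ with $\delta\lambda-c(K)\ge a$.
\end{thm}

\begin{proof}
The sum is contained in $I(a)$ by Lemma \ref{order}. For the converse, note that $I(a)$ is stable under $B_+$, so it comes from a coherent sheaf on the Schubert variety. A sufficiently ample twist of this sheaf is globally generated. Thus there are integers $\ell_1>\dots>\ell_n$ such that, for $\lambda_k=\ell_{w(k)}$, the module $I(a)$ is generated by its elements of the form $t^\lambda f(L)$.

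Take such an element and put $b=\delta\lambda-a$. By Lemma \ref{order}, $\deg_sf(Lu_{lk}(s))$ is at most $b_{kl}$ for each edge, and it is zero for each inversion. Extend $f$ to $B_-$ by $f(tL)=f(L)$, and apply Lemma \ref{embedding} to the span of the right translates of $f$. Let $v\in\bigwedge(\kk^n\otimes V)^{\oplus r}$ be the image of $f$, and let $\xi$ be a linear form extending evaluation at the identity. Then $f(L)=\xi(Lv)$, and $u_{lk}(s)v$ has the same degree as $f(Lu_{lk}(s))$. So each weight component of each of the $r$ coordinates of $v$ lies in the corresponding $N(\mu,b)$. By Proposition \ref{key}, $f$ is a linear combination of coordinates of vectors $Lv_K$ with $c(K)\le b$.
\end{proof}

The size of the configurations can be bounded. We make no attempt to optimize the bound.

\begin{prop}\label{bound}
Let $\kappa\ge1$ be an integer with $|a_e|\le\kappa$ for all $e$. In Theorem \ref{divisorial}, configurations in spaces of dimension at most $4n^7\kappa$ suffice.
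\end{prop}

\begin{proof}
Let $\lambda$ and $\ell$ be as in the previous proof, and let $c(K)\le\delta\lambda-a$. A configuration which is a line for $k\ge i$ and zero for $k<i$ has $P=R_w$ and $c=0$. Adding such summands, we may assume that $\nu_k=\dim K_k-\lambda_k$ increases with $k$ and that
$$\mu^\circ_{ij}=\nu_i+\ell_j-n\kappa$$
is nonnegative. We may also enlarge $V$.

We first extend $K$ to a grid whose dimensions are close to $\mu^\circ$. For $\gamma=(i,j)$, let $J_\gamma\subseteq V$ be the intersection of the $K_k$ with $\gamma\tle\gamma_k$. If there are such $k$, those with $\gamma_k$ minimal form a chain $k_1\prec\dots\prec k_r$. Refining it to a chain of edges and intersecting step by step, we get
$$\dim J_\gamma\ge\dim K_{k_1}-(\lambda_{k_1}-\lambda_{k_r})-n\kappa\ge\mu^\circ_\gamma .$$
Hence there is a grid $M^\circ$ of dimensions $\mu^\circ$ with $M^\circ_\gamma\subseteq J_\gamma$. It is built in increasing order of the cells: the sum $M^\circ_{i-1,j}+M^\circ_{i,j+1}$ lies in $J_{ij}$, and has dimension at most $\mu^\circ_{ij}$ because both summands contain $M^\circ_{i-1,j+1}$.

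The grid $M'_\gamma=M^\circ_\gamma+\sum_{\gamma_k\tle\gamma}K_k$ restricts to $K$, and $0\le\dim M'_\gamma-\mu^\circ_\gamma\le n^2\kappa$. For an edge $e=(k,l)$, the number $d_e=\dim K_l+\delta\lambda_e-a_e$ is at least $\dim(K_k+K_l)$ and at least $\mu^\circ_{\gamma_e}$. So there is a space $V_e$ of dimension at most $d_e$, which contains $K_k+K_l$ and has codimension at most $n^2\kappa$ in $M'_{\gamma_e}$. Put
$$M_\gamma=M'_\gamma\cap\bigcap_{\gamma\tle\gamma_e}V_e,\qquad \mu_\gamma=\dim M_\gamma .$$
By Convention \ref{conv grid}(3), $M$ restricts to $K$. By (\ref{corner}), every grid of dimensions $\mu$ restricts to a configuration with $c\le\delta\lambda-a$. The values of $\mu-\mu^\circ$ lie in an interval of length $n^4\kappa$. Thus $|\partial\mu(i,j)|\le2n^4\kappa$ for $i>1$ and $j<n$, while $\partial\mu\ge0$ on the remaining $2n-1$ cells.

Varying the map $P^1\to P^0$ in (\ref{resolution}) places $M$ in an irreducible family of grids of dimensions $\mu$. For a general member, the common summands of $P^1$ and $P^0$ cancel. The vector $v_K$ lies in the span of the corresponding vectors of the general members. We may therefore assume that $P^1$ and $P^0$ have no common summand. Then $P^1$ has at most $2n^6\kappa$ indecomposable summands. By row operations, all but at most $2n^6\kappa$ copies of any indecomposable summand of $P^0$ split off from $M$. Split them off at the $2n-1$ cells with $i=1$ or $j=n$. What remains has at most $4n^7\kappa$ generators, so it restricts to a configuration $K^\circ$ in a space of at most this dimension.

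A summand split off at $(i,n)$ has $P=R_w$ and $c=0$. A summand split off at $(1,j)$ has $c=\delta\lambda^j$, where $\lambda^j$ is the indicator function of $\{k\mid w(k)\le j\}$; hence it satisfies $t^{\lambda^j}P\subseteq I(0)=R_w$. Subtracting these $\lambda^j$ from $\lambda$ gives $\lambda^\circ$ with $t^\lambda P(K)\subseteq t^{\lambda^\circ}P(K^\circ)$ and $\delta\lambda^\circ-c(K^\circ)\ge a$.
\end{proof}

\begin{thm}\label{trace}
The canonical trace of $R_w$ is the sum of the $t^\lambda P(K)P(K')$ such that (\ref{cycle ineq}) holds for every cycle $C$. Configurations in spaces of dimension at most $4n^7$ suffice.
\end{thm}

\begin{proof}
By Remark \ref{facts}, the canonical trace is $I(\mathbf 1)I(-\mathbf 1)$. By Theorem \ref{divisorial}, this is the sum of the $t^\lambda P(K)P(K')$ for which some $\lambda'\in\Z^n$ satisfies
$$1+c_e(K)\le\delta\lambda'_e\le\delta\lambda_e+1-c_e(K')\qquad(e\in\E).$$
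This is a system of difference constraints. By the shortest path criterion, it has an integer solution if and only if, for every cycle $C$, the sum of the lower bounds over $C^+$ is at most the sum of the upper bounds over $C^-$. The sums of $\delta\lambda$ over $C^+$ and over $C^-$ agree, so this condition is (\ref{cycle ineq}). The last assertion is Proposition \ref{bound} with $\kappa=1$.
\end{proof}

\begin{ex}
For $w=14235$, the northwest $2\times3$ submatrix has rank at most one. The Hasse diagram is the pentagon formed by $1\prec2\prec5$ and $1\prec3\prec4\prec5$. Take $\lambda=(1,0,0,0,0)$, $K=(\kk,0,\kk,\kk,\kk)$ and $K'=0$. The only nonzero $c_e(K)$ is $c_{12}(K)=1$. For the two orientations of the pentagon, (\ref{cycle ineq}) reads $1\ge1$ and $1\ge0$, and it also holds for the cycles with one edge. The resulting term is $t_1\cdot(1,L_{21})=(X_{11},X_{21})$.
\end{ex}

Since Proposition \ref{key} holds in all characteristics, it also controls base change.

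\begin{thm}\label{base change}
Let $A$ be a Cohen--Macaulay ring with canonical module $\omega_A$, and put $R=R_w^\Z$ and $S=R\otimes_\Z A$. Then $\tr(\omega_S)=\tr(\omega_R)\tr(\omega_A)S$.
\end{thm}

\begin{proof}
The ring $R$ is flat over $\Z$, since the Hilbert function of $I_w$ is the same over all fields \cite{KM}. Its fibers are normal Cohen--Macaulay domains. Let $W$ be its relative dualizing module. Then $W\otimes_\Z\omega_A$ is a canonical module of $S$. We write $(-)^*$ for the dual of a module over its own ring.

We claim that $W^*\otimes_\Z\kk\to(W\otimes_\Z\kk)^*$ is surjective for $\kk=\overline\F_p$. On the smooth locus of $\Spec R$ over $\Z$, the module $W^*$ is the line bundle of $\sum_eD_e$: this holds over $\Q$, and the closed fibers are principal prime divisors. The complement of this locus has codimension at least two in every fiber. So we have to lift the generators of $I(-\mathbf1)$ in Theorem \ref{divisorial} to $\Z$.

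By Convention \ref{conv grid}(1) and (3), a configuration over $\overline\F_p$ lifts to the ring of Witt vectors in such a way that no $c_e$ increases. By Proposition \ref{key}, the dimension of $N(\mu,b)$ in characteristic $p$ is therefore at most its dimension in characteristic zero. As $N(\mu,b)$ is the kernel of an integer matrix, it is spanned over $\overline\F_p$ by the reduction of the integral kernel $N_\Z$. Take $b=\delta\lambda+\mathbf1$, a vector $v\in N_\Z$, and an integral linear form $\xi$. The function $t^\lambda\xi(Lv)$ is regular on the open cell over $\Z$, which meets every fiber. By Lemma \ref{order} in characteristic zero, it has at most a simple pole along each $D_e$. So it lies in $W^*$, and the claim follows.

Dualizing a presentation of $W$ gives an exact sequence $0\to W^*\to R^r\to R^{r'}\to M\to0$. The claim says that $\operatorname{Tor}_1^\Z(M,\F_p)=0$ for all $p$. Hence $M$ is flat over $\Z$, and $\Hom_R(W,R\otimes_\Z N)=W^*\otimes_\Z N$ for every abelian group $N$. We obtain
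$$\Hom_S(W\otimes_\Z\omega_A,S)=\Hom_R(W,R\otimes_\Z\omega_A^*)=W^*\otimes_\Z\omega_A^*.$$
Taking the images of the evaluation maps completes the proof.
\end{proof}

\section{Determinantal rings}

In this section the rank conditions are placed at the corners of a block decomposition. We show that, in the nondegenerate case, one determinant accounts for all configurations.

\begin{conv}\label{conv blocks}
Let $y=(y_{ij})$ be a $(p+1)\times(q+1)$ table of positive integers. Put
$$r_{ij}=\sum_{i'\le i,\ j'\le j}y_{i'j'},\qquad m_i=r_{i,q+1},\qquad n_j=r_{p+1,j},\qquad n=r_{p+1,q+1}.$$

(1) A \emph{box} is a pair $z=(i,j)$ with $1\le i\le p$ and $1\le j\le q$. Let $X$ be an $m_p\times n_q$ matrix of indeterminates, and let $X^z$ be its northwest $m_i\times n_j$ submatrix. We set
$$R(y)=\kk[X]\Big/\sum_zI_{r_z+1}(X^z),\qquad \theta_z=y_{i,j+1}-y_{i+1,j}.$$
We write $(i,j)\to(i',j')$ if $i'\le i$ and $j'\ge j$.

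(2) List the boxes as $z_1,\dots,z_N$, where $z$ is repeated $|\theta_z|$ times. Let $Z$ be the block diagonal matrix with blocks $X^{z_1},\dots,X^{z_N}$. Its rank over $R(y)$ is $\rho=\sum_z|\theta_z|r_z$. Let $T$ be a matrix of new indeterminates of the same shape as the transpose of $Z$.

(3) Let $H$ be the square block matrix whose block rows and block columns are sized like the block columns of $Z$, defined as follows. If $z_a\to z_b$ and $\theta_{z_a}\theta_{z_b}<0$, the block $(b,a)$ is $h_{ba}\binom{I}{0}$, where $h_{ba}$ is a new indeterminate and $I$ is an identity matrix. All other blocks are zero.
\end{conv}

The case $p=1$ corresponds to Grassmannians. The two rows of $y$ are then the sizes of the blocks and gaps, and the $\theta_z$ are the differences $\kappa_j-\kappa_{j-1}$ of \cite{Kim}.

\begin{thm}\label{closed}
Under Convention \ref{conv blocks}, let $\Phi$ be the sum of the principal $\rho$-minors of $H+TZ$. Regard $\Phi$ as a polynomial over $R(y)$ in the $h_{ba}$ and the entries of $T$. Then its coefficients generate the canonical trace of $R(y)$.
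\end{thm}

We first move to the setting of Section 2. Divide an $n\times n$ matrix into blocks after the rows $m_i$ and the columns $n_j$. Let $w$ be the permutation which has $y_{ij}$ ones in block $(i,j)$ and is increasing along each block row and each block column. Neither $R(y)$ nor $\theta$ depends on $y_{p+1,q+1}$, so we may assume $n\ge m_p+n_q$. By \cite[Lemma 3.10]{Ful}, $R=R_w$ is a localization of a polynomial ring over $R(y)$. It is faithfully flat over $R(y)$, since every $m_p\times n_q$ matrix extends to an invertible $n\times n$ matrix. So it is enough to prove the theorem over $R$.

Let $O\subseteq\Spec R$ be the open set where each $X^z$ has rank exactly $r_z$. Every edge lies in one block row or one block column. Indeed, if $k$ is in block $(i,j)$ and $l$ is in block $(i',j')$ with $i<i'$ and $j<j'$, then the elements of block $(i,j')$ lie strictly between them. Hence $O$ meets every $D_e$. As $O$ contains $O_w$, its complement has codimension at least two.

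On $O$, let $F_j\cong\cO^{n_j}$ be the subbundle of $\cO^n$ spanned by the first $n_j$ columns. Let $E_i$ be the kernel of the projection $\cO^n\to\cO^{m_i}$. Put $\cN_{ij}=E_i\cap F_j$ and $Q_{ij}=F_j/\cN_{ij}$. For a box $z=(i,j)$, the matrix $X^z$ factors as
$$\cO^{n_j}\overset{\alpha}{\twoheadrightarrow}Q_z\overset{\beta}{\hookrightarrow}\cO^{m_i}.$$
We use the same letters for direct sums of these maps. If $z\to z'$, there is an induced map $Q_z\to Q_{z'}$. A map between direct sums of the $Q_z$ is called \emph{natural} if its components are scalar multiples of these induced maps. For $\tau\in\Z^{p\times q}$, put
$$Q_+=\bigoplus_{\tau_z>0}Q_z^{\oplus\tau_z},\qquad Q_-=\bigoplus_{\tau_z<0}Q_z^{\oplus|\tau_z|},\qquad M(\tau)=\Gamma\Bigl(O,\bigotimes_z(\det Q_z)^{\tau_z}\Bigr).$$
Then $M(\tau)$ is a rank one reflexive $R$-module with dual $M(-\tau)$.

\begin{prop}\label{bordered}
\begin{enumerate}[\rm(1)]
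\item One has $\omega_R\cong M(\theta)$.
\item For every $\tau$, the module $M(\tau)$ is generated by the determinants of the maps
\begin{equation}\label{border}
\begin{pmatrix}f&\alpha_A\\ \beta_B&0\end{pmatrix}\colon Q_-\oplus\cO^A\to Q_+\oplus\cO^B
\end{equation}
between bundles of equal rank. Here $f$ is natural, $\alpha_A$ is a set of columns of $\alpha$, and $\beta_B$ is a set of rows of $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be the $G$-orbit of the pair of partial flags $(E_\bullet,F_\bullet)$ at $P_w$, let $\overline\Omega$ be its closure, and let $G_0$ be the stabilizer. The map $G\times\Spec R\to\overline\Omega$, $(g,X)\mapsto(gE_\bullet,gF_\bullet)$, is a principal bundle under a product of two parabolic groups. The inverse image of $\Omega$ is $G\times O$.

Write $\kk^n=\bigoplus W_{ij}$, where $W_{ij}$ is spanned by the $\mathbf e_k$ with $k$ in block $(i,j)$. The Lie algebra of $G_0$ is $\bigoplus_{\gamma\tle\gamma'}\Hom(W_\gamma,W_{\gamma'})$. The spaces $W_{ij}$ are the fibers of the homogeneous bundles $\cW_{ij}=\cN_{i-1,j}/(\cN_{ij}+\cN_{i-1,j-1})$ on $\Omega$. For an integer table $\mu$, put $\cL(\mu)=\bigotimes(\det\cW_{ij})^{-\mu_{ij}}$. Since $E_i$ and $F_j$ are trivial on $O$, the pullback of $\cL(\mu)$ to $O$ is $\bigotimes_z(\det Q_z)^{\tau_z}$, where
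\begin{equation}\label{second difference}
\tau_{ij}=\mu_{i+1,j}+\mu_{i,j+1}-\mu_{ij}-\mu_{i+1,j+1}=\partial\mu(i+1,j).
\end{equation}

(1) The canonical bundle of $\Omega$ corresponds to the determinant of the Lie algebra of $G_0$. So it is $\cL(\mu)$ for $\mu_{ij}=(n_j-r_{i-1,j})-(m_i-r_{i,j-1})$, and then (\ref{second difference}) gives $\tau=\theta$. This bundle pulls back to $\omega_O$, since $G$ and a principal bundle have trivial tangent bundle and trivial relative tangent bundle, respectively.

(2) Choose $\mu$ satisfying (\ref{second difference}). The direct image of $\cL(\mu)$ on $\overline\Omega$ is coherent. Twisting by an ample bundle from the two flag varieties does not change $\tau$, so we may assume that it is globally generated. By flat base change and $G$-equivariance, $M(\tau)$ is generated by the pullbacks of the sections of $\cL(\mu)$ on $\Omega$.

\emph{Step 1: the sections come from grids.}
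A section of $\cL(\mu)$ is a function on $G$ which is an eigenvector of $G_0$, with character $\prod(\det W_{ij})^{\mu_{ij}}$, under right translation. By Lemma \ref{embedding}, after adding a constant to $\mu$, it is a sum of functions $g\mapsto\xi(gv)$, where $v\in\bigwedge(\kk^n\otimes V)$ is such an eigenvector. Put $\mu_k=\mu_{ij}$ for $k$ in block $(i,j)$. If $(k,l)$ is an inversion, or an edge within a block column, then $u_{lk}(s)\in G_0$ fixes $v$. For any other edge, $u_{kl}(s)\in G_0$ fixes $v$, and so $\deg_su_{lk}(s)v\le\mu_k-\mu_l$. By Proposition \ref{key}, we may assume $v=v_K$, where $K_k\subseteq K_l$ in the first case and $c_{kl}(K)\le\mu_k-\mu_l$ in the second. The latter inequality means $K_l\subseteq K_k$. Thus $K$ is constant on blocks and is a grid $(K_{ij})$ of dimensions $\mu$.

It follows that $M(\tau)$ is generated by the Pl\"ucker coordinates of the subbundles
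$$\cK=\sum_{i,j}\cN_{i-1,j}\otimes K_{ij}\subseteq\cO^n\otimes V .$$
Such a coordinate is the determinant of a coordinate projection $\cK\to\cO^r$.

\emph{Step 2: rewriting a Pl\"ucker coordinate.}
The resolution (\ref{resolution}) of $(K_{ij})$ gives a sequence $0\to\cN^1\to\cN^0\to\cK\to0$, in which the projective at $(i+1,j)$ is replaced by $\cN_{ij}$. It is exact, since at the base point of $\Omega$ it is the direct sum over $\gamma$ of the tensor products of $W_\gamma$ with (\ref{resolution}) at $\gamma$. Replace each $\cN_{ij}$ by $F_j$, and by $Q_{ij}$, keeping the same scalar matrix. This gives maps $F^1\to F^0$ and $Q^1\to Q^0$. The first is injective and has a constant matrix in the column bases. So it has a free complement $C$, and
$$F^0/\cN^1=C\oplus Q^1.$$
The map $\cN^0\to\cO^n\otimes V$ extends to $F^0$, and the extension vanishes on $F^1$. We thus get a map
\begin{equation}\label{square}
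C\oplus Q^1\to Q^0\oplus\cO^r .
\end{equation}
Its first component is surjective with kernel $\cN^0/\cN^1=\cK$, and its second component restricts to the given projection on $\cK$. Hence its determinant is the given Pl\"ucker coordinate.

The bundles $Q_{0j}$ are zero, and the bundles $Q_{i,q+1}$ are free. Therefore, by (\ref{second difference}), the map (\ref{square}) has the form
\begin{equation}\label{general border}
\begin{pmatrix}f&\alpha T_1\\ T_2\beta&T_3\end{pmatrix}\colon(Q_-\oplus Q')\oplus\cO^a\to(Q_+\oplus Q')\oplus\cO^b,
\end{equation}
where $Q'$ is a direct sum of some $Q_z$, the map $f$ is natural, and $T_1,T_2,T_3$ are matrices over $R$.

\emph{Step 3: removing $Q'$.}
Add $s$ times the identity to the component $Q'\to Q'$ of $f$. The determinant is polynomial in $s$, so its value at $0$ is a $\kk$-linear combination of its values at general $s\in\kk$. For general $s$, the component is invertible with natural inverse. Its Schur complement has the form (\ref{general border}) with $Q'=0$. This is because natural maps commute with $\alpha$ and $\beta$ up to constant matrices, and $\beta\alpha$ is a matrix over $R$. Finally, Laplace expansion in $T_3$ and the Cauchy--Binet formula express the determinant as an $R$-linear combination of determinants of maps (\ref{border}).
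\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
By Proposition \ref{bordered}(1), the canonical trace of $R$ is $M(\theta)M(-\theta)$. Take $\tau=\theta$ and put $Q=Q_+\oplus Q_-$. This bundle has rank $\rho$, and $Z=\beta\alpha$.

The matrix $H$ is nilpotent and preserves the kernel of $Z$. It induces on $Q$ the generic natural map $h$ which sends $Q_-$ to $Q_+$ and $Q_+$ to $Q_-$. So $H+TZ$ preserves the kernel of $Z$, is nilpotent on it, and induces $h+\alpha T\beta$ on $Q$. Comparing characteristic polynomials, and then expanding, we find
$$\Phi=\det(h+\alpha T\beta)=\det\begin{pmatrix}h&\alpha\\-T\beta&1\end{pmatrix}=\sum_{|A|=|B|}\pm\det(T_{A,B})\det\begin{pmatrix}h&\alpha_A\\ \beta_B&0\end{pmatrix}.$$
The minors of $T$ are linearly independent and $\kk$ is infinite. Hence the coefficients of $\Phi$ generate the same ideal as the last determinants in this formula, with the $h_{ba}$ specialized in all ways to $\kk$.

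Split $A=A_+\sqcup A_-$ and $B=B_+\sqcup B_-$ according to the signs of the boxes. The corresponding matrix is the direct sum of two maps
$$Q_-\oplus\cO^{A_+}\to Q_+\oplus\cO^{B_-},\qquad Q_+\oplus\cO^{A_-}\to Q_-\oplus\cO^{B_+}.$$
Its determinant is zero unless both are square. In that case it is, up to sign, the product of a generator (\ref{border}) of $M(\theta)$ and one of $M(-\theta)$. Every such product occurs. The theorem now follows from Proposition \ref{bordered}(2).
\end{proof}

We finish by working out the formula in two cases.

\begin{ex}
(1) Suppose that $\theta_z\theta_{z'}\ge0$ whenever $z\to z'$. Then $H=0$, and the coefficients of $\Phi$ are the $\rho$-minors of $Z$. So
$$\tr(\omega_{R(y)})=\prod_zI_{r_z}(X^z)^{|\theta_z|}.$$
For $p=q=1$, this is the formula $I_r(X)^{|m-n|}$ of \cite{FHST}.

(2) Let
$$y=\begin{pmatrix}1&1&2\\1&1&1\\2&1&1\end{pmatrix}.$$
Then $X$ is a $7\times7$ matrix of rank at most $4$. Its first four rows $X^{(1,2)}$ and its first four columns $X^{(2,1)}$ have rank at most $2$, and their overlap has rank at most $1$. We have $\theta_{12}=1$, $\theta_{21}=-1$ and $\theta_{11}=\theta_{22}=0$, so $H$ involves one variable $h$.

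The terms of $\Phi$ without $h$ give $I_2(X^{(1,2)})I_2(X^{(2,1)})$. The terms with $h^2$ give $2$-minors of the overlap, which vanish. The terms linear in $h$ give the determinants of the $2\times2$ submatrices of the overlap, bordered by a row and a column of $X$ and with zero in the corner. The cofactor of the corner vanishes, so these are $3$-minors of $X$. Thus
$$\tr(\omega_{R(y)})=I_2(X^{(1,2)})\,I_2(X^{(2,1)})+\mathfrak a,$$
where $\mathfrak a$ is generated by the $3$-minors using at least two of the first four rows and at least two of the first four columns.
\end{ex}

\end{document}
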